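# Deterministic Kidney Exchange among Hospitals: Retained Exchanges and Strategy-Proof Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hospital in a kidney exchange program can conceal patient–donor pairs and match them privately. With two hospitals, a known deterministic strategy-proof mechanism arranges at least half of the largest possible number of exchanges. Ashlagi, Fischer, Kash, and Procaccia conjectured that no deterministic strategy-proof mechanism guarantees a constant fraction once there are more than two hospitals. We show that the conjecture is false for every fixed number of hospitals. We give a mechanism with approximation ratio 4 for three hospitals, and one with ratio $2n(n-1)$ for $n$ hospitals. Both run in polynomial time. They retain the number of exchanges each hospital can arrange internally, while leaving the choice of those exchanges open. The hospital with the most internal exchanges is served first, and exchanges among the others are reduced by enough to offset any gain from concealment.

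## 1 Introduction

Kidney exchange programs pool incompatible patient–donor pairs from several hospitals. A larger pool allows more transplants, but each hospital decides which pairs to report, and it may do better for its own patients by matching some of them privately. A program that wants complete reports must make concealment unprofitable.

Ashlagi, Fischer, Kash, and Procaccia (2015), in work first presented in 2010, study how many exchanges this requirement costs. No deterministic strategy-proof mechanism can guarantee more than half of the maximum, and with two hospitals they attain this bound. With more hospitals, they divide the hospitals into two sides at random and allow external exchanges only across the sides. This yields half of the maximum in expectation. Any fixed division, however, can miss every available exchange. They conjecture that, with more than two hospitals, no deterministic strategy-proof mechanism has a constant approximation ratio.

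The difficulty is that a hospital can affect exchanges between two others. By concealing an internal exchange, hospital 2 makes one of its pairs appear available. That pair is matched with a pair of hospital 1, which then no longer needs a pair of hospital 3. The released pair can now be matched with another pair of hospital 2. Forbidding exchanges between two of the hospitals breaks this chain, but those may be the only exchanges that exist.

Our starting point is an idea that Sönmez and Ünver (2026) develop for reserve systems. They separate a commitment from the assignment through which it is honored, and admit a new recipient whenever the commitments can still be met after reassignment. They then compare outcomes across problems through a fixed ranking of matchings and the alternating chains on which two matchings differ. We treat the number of a hospital's internal exchanges as such a commitment. The chain comparison shows that a hospital can raise the number of external exchanges available to it with a given partner only by concealing internal exchanges, and at most one for one.

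This bound suggests a remedy. Call the hospital with the most internal exchanges the *leader*. We serve the leader first, and reduce the other exchanges by an amount that grows with the leader's internal exchanges. Any other hospital that conceals an internal exchange increases the reduction that applies to it, which cancels its gain. The exchanges lost in this way are bounded by a multiple of the leader's internal exchanges, which are themselves part of the outcome.

Theorem 1 gives a deterministic strategy-proof mechanism with ratio 4 for three hospitals. Theorem 2 gives one with ratio $2n(n-1)$ for every $n\ge3$. Neither bound depends on the number of patients or on the compatibility graph. The conjecture therefore fails for every fixed number of hospitals. We do not determine whether a single constant works for all $n$.

### 1.1 Related Literature and Plan of the Paper

Roth, Sönmez, and Ünver (2005) introduce priority mechanisms for pairwise kidney exchange and use the matroid structure of matchings. Ashlagi and Roth (2014) and Toulis and Parkes (2015) study hospitals' incentives under probabilistic models of compatibility. Our guarantees hold for every graph.

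The closest work is Ashlagi et al. (2015), whose model we adopt. The requirement that each hospital receive a maximum number of internal exchanges comes from their mechanism. Our priority stars are a budgeted version of that mechanism with a single hospital on one side.

Later work relaxes either determinism or exact incentives. Caragiannis, Filos-Ratsikas, and Procaccia (2015) obtain ratio $3/2$ for two hospitals with a randomized mechanism. Esfandiari and Kortsarz (2018) reduce the variance of the randomized mechanism for $n$ hospitals. They also give a deterministic mechanism under which the gain from concealment is $O(\log n)$ rather than zero. To our knowledge, no deterministic and exactly strategy-proof mechanism with a bounded ratio was known for any $n\ge3$.

Alternating-path arguments go back to Berge (1957). The fixed-ranking comparison in our Lemma 4 follows Sönmez and Ünver (2026, Appendix A.5), who use it for bipartite graphs and do not consider kidney exchange. The choice of a leader and the offsetting reductions are the new ingredients.

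Section 2 presents the model and the retention constraint. Section 3 treats three hospitals, and Section 4 treats any number. Appendix A proves the preliminary lemmas, and Appendix B proves the results on the two mechanisms.

## 2 Concealment and Retained Exchanges

### 2.1 Problems and Mechanisms

Let $N=\{1,\dots,n\}$ be the set of hospitals. A *problem* is a finite graph $G$ whose vertices are partitioned into possibly empty sets $(V_i)_{i\in N}$. A vertex in $V_i$ is a patient–donor pair of hospital $i$, and an edge is a possible exchange. An edge is *internal* if its ends belong to the same hospital and *external* otherwise.

We write $\nu(G)$ for the size of a maximum matching, and
$$\nu_i=\nu(G[V_i]),\qquad \nu^*=\max_{i\in N}\nu_i .$$
All potential edges are listed in a fixed order. Choices left unspecified below are made by any fixed rule.

A deterministic *mechanism* $f$ selects a matching $f(G)$ for each problem. Hospital $i$'s utility $u_i(M)$ is the number of its vertices covered by $M$.

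If hospital $i$ conceals $H\subseteq V_i$, the mechanism receives $G'=G-H$. The hospital then privately matches the vertices in $H$ and the set $U$ of its reported vertices left uncovered by $f(G')$. Its *payoff* is
$$u_i(f(G'))+2\nu(G[H\cup U]).$$
Primes always denote quantities computed in $G'$.

**Definition 1.** A mechanism $f$ is *strategy-proof* if, for every $G$, $i$, and $H\subseteq V_i$, this payoff is at most $u_i(f(G))$.

**Definition 2.** A mechanism $f$ has *approximation ratio* $\alpha$ if $\nu(G)\le\alpha|f(G)|$ for every $G$.

### 2.2 Retention Feasibility

For a matching $F$, let $F_i$ be the set of vertices in $V_i$ covered by external edges of $F$. Let $x_{ij}(F)$ be the number of its edges between $V_i$ and $V_j$.

**Definition 3.** A set $X\subseteq V_i$ is *spare* if $\nu(G[V_i\setminus X])=\nu_i$. A matching $F$ of external edges is *admissible* if $F_i$ is spare for every $i$.

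Admissibility retains the number of internal exchanges without fixing who takes part in them. Every subset of an admissible matching is admissible.

We *complete* an admissible $F$ by adding a maximum matching of $G[V_i\setminus F_i]$ for each $i$. Hospital $i$ then has utility $2\nu_i+|F_i|$.

Let $r_i(X)$ be the size of a largest spare subset of $X\subseteq V_i$. This quantity always refers to the true problem $G$.

**Lemma 1.** *Fix $G$ and $i$.*

1. *The spare subsets of $V_i$ are the independent sets of a matroid with rank function $r_i$.*
2. *For every $X\subseteq V_i$, $\;|X|+2\nu(G[V_i\setminus X])\le 2\nu_i+r_i(X)$.*
3. *If $i$ conceals some vertices and $X$ is spare in $G'$, then $r_i(X)\ge|X|-(\nu_i-\nu_i')$.*

Suppose a mechanism completes $F$ under truthful reports and $F'$ after hospital $i$ conceals. The vertices of $i$ that are eventually matched consist of $F'_i$ and the ends of a matching in $G[V_i\setminus F_i']$. By part 2, its payoff is at most $2\nu_i+r_i(F_i')$. Strategy-proofness therefore follows if we always have
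$$r_i(F_i')\le|F_i|. \tag{1}$$

Let $m$ be the largest size of an admissible matching. Let $m_{ij}$ be the largest size of an admissible matching that uses only edges between $V_i$ and $V_j$.

**Lemma 2.** *Fix $G$.*

1. *If $A$ is admissible and $0\le q\le m_{ij}-|A_i|-|A_j|$, then $q$ edges between $V_i$ and $V_j$ can be added to $A$ so that the result is admissible.*
2. *$\nu(G)\le m+2\sum_{i\in N}\nu_i$.*

### 2.3 Priority Stars

A *star at $\ell$* is an admissible matching in which every edge has an end in $V_\ell$. Let $t_\ell$ be the largest size of such a star.

**Definition 4.** Let $B$ be a nonnegative integer or $\infty$. A *priority star at $\ell$ with budget $B$* is a star $A$ at $\ell$ that, among those with at most $B$ edges, lexicographically maximizes $(|A_j|)_{j\ne\ell}$. Hospitals are taken in index order.

**Lemma 3.** *Let $A$ be a priority star at $\ell$ with budget $B$ in $G$.*

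1. *$|A|=\min\{B,t_\ell\}$.*
2. *If $j\neq\ell$ conceals some vertices and $A'$ is a priority star at $\ell$ with budget $B$ in $G'$, then $r_j(A_j')\le|A_j|$.*
3. *If $\ell$ conceals some vertices and $F'$ is any admissible matching in $G'$, then $r_\ell(F_\ell')\le t_\ell$.*

By part 3, a hospital that receives $t_\ell$ external exchanges cannot gain from concealment. This remains true when concealment changes the way the mechanism treats it.

The *leader* of a problem is the lowest-indexed hospital $\ell$ with $\nu_\ell=\nu^*$. The other hospitals are *followers*. Concealment by $i$ can only lower $\nu_i$, so a follower can change neither the leader nor $\nu^*$.

## 3 Three Hospitals

Let $\ell$ be the leader and let $j<k$ be the followers. Rank all matchings lexicographically by the number of internal edges, then by $x_{\ell j}$, then by $x_{\ell k}$, and then by $x_{jk}$. Break remaining ties lexicographically by the fixed order of edges.

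Let $M$ be the highest-ranked matching. It has $\nu_i$ internal edges at each hospital $i$. Its external edges at the leader form a priority star $A$ with budget $\infty$. Write $w=x_{jk}(M)$.

Selecting $M$ itself is not strategy-proof.

**Example 1.** Let $G$ be the path $v_1v_2\cdots v_9$, with
$$V_1=\{v_1,v_5,v_6,v_7\},\qquad V_2=\{v_2,v_3,v_4,v_9\},\qquad V_3=\{v_8\}.$$
Hospital 1 is the leader, and $M=\{v_1v_2,\,v_3v_4,\,v_5v_6,\,v_7v_8\}$. Hospital 2 has utility 3. If it conceals $v_2$ and $v_3$, the highest-ranked matching becomes $\{v_4v_5,\,v_6v_7,\,v_8v_9\}$. After matching $v_2$ with $v_3$ privately, it has payoff 4.

In the example, hospital 2 raises $w$ by one and lowers $\nu_2$ by one. No follower can obtain a better rate.

**Lemma 4.** *If a follower conceals any set of vertices, then $w'+\nu_j'+\nu_k'\le w+\nu_j+\nu_k$.*

We therefore let the number of exchanges between the followers depend on this sum. Write $z^+=\max\{z,0\}$.

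**The withholding mechanism $f_{\mathrm W}$.**

**Step 1:** Find the leader $\ell$ and the highest-ranked matching $M$.

**Step 2:** Set $q=(w+\nu_j+\nu_k-2\nu_\ell)^+$. Keep the star $A$ and $q$ of the $w$ edges of $M$ between the followers.

**Step 3:** Complete the resulting admissible matching.

Since $\nu_j,\nu_k\le\nu_\ell$, we have $q\le w$, so Step 2 is well defined. In Example 1, the mechanism withholds $v_8v_9$ after the concealment, and hospital 2 gains nothing.

**Theorem 1.** *With three hospitals, $f_{\mathrm W}$ is strategy-proof and runs in polynomial time. For every $G$,*
$$\nu(G)\le 2|f_{\mathrm W}(G)|+2\nu^*\le4|f_{\mathrm W}(G)|.$$

The first inequality shows that the guarantee approaches ratio 2 when internal exchanges are a small share of all possible exchanges.

## 4 Any Number of Hospitals

With more hospitals, a follower could benefit by redirecting exchanges from one partner to another. We prevent this by linking each hospital to at most one partner, according to a score that neither can raise. We also limit the size of the leader's star, so that it cannot crowd out the exchanges promised to linked hospitals.

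Define the *score* of $\{i,j\}$ by
$$s_{ij}=m_{ij}+\nu_i+\nu_j .$$

**The linking mechanism $f_{\mathrm L}$.**

**Step 1:** Find the leader $\ell$ and a priority star $A$ at $\ell$ with budget $\nu^*$.

**Step 2:** Scan the unordered pairs of hospitals in decreasing order of score, breaking ties by a fixed order. Link two hospitals if neither is linked when their turn comes. The leader takes part in this step.

**Step 3:** For each link $\{i,j\}$, add
$$q_{ij}=\bigl(\lceil s_{ij}/4\rceil-\nu^*\bigr)^+$$
edges between $V_i$ and $V_j$, keeping the matching admissible.

**Step 4:** Complete the resulting admissible matching.

Let $\sigma_i$ be the score of the link containing $i$, with $\sigma_i=0$ if there is none.

**Lemma 5.** *Step 3 can always be carried out. If hospital $i$ conceals any set of vertices, then $\sigma_i'\le\sigma_i$.*

The amount subtracted in Step 3 equals the budget in Step 1. This matters for the leader. If it conceals internal exchanges to lower $\nu^*$, whatever it gains in Step 3 is lost in Step 1. If its star does not use the whole budget, it already has every external exchange it could obtain.

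**Theorem 2.** *For every $n\ge3$, $f_{\mathrm L}$ is strategy-proof and runs in polynomial time. For every $G$,*
$$\nu(G)\le 2n(n-1)\,|f_{\mathrm L}(G)|.$$

Two quantitative questions remain. With three hospitals, the best ratio lies between the lower bound 2 of Ashlagi et al. (2015) and our upper bound 4. For general $n$, we do not know whether the best ratio must grow with $n$.

## Appendix A: Proofs of the Preliminary Lemmas

The symmetric difference of two matchings consists of vertex-disjoint alternating paths and cycles, which we call its *components*. *Switching* a component in one matching replaces that matching's edges on the component by those of the other. The result is again a matching.

If $|L^*|-|L|=d>0$, at least $d$ components of $L\triangle L^*$ are *augmenting paths* for $L$. The two ends of such a path are uncovered by $L$, and its other vertices are covered by $L$. Switching it in $L$ adds one edge and covers exactly its two ends in addition.

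### A.1 Proof of Lemma 1

*Part 1.* In any graph, the vertex sets of the maximum matchings are the bases of a matroid (Edmonds and Fulkerson, 1965). The complements of the bases of a matroid are the bases of its dual matroid (Oxley, 2011, Chapter 2). A set is spare exactly when some maximum matching of $G[V_i]$ avoids it. The spare sets are therefore the independent sets of this dual.

*Part 2.* Let $L$ be a maximum matching of $G[V_i\setminus X]$, and let $d=\nu_i-|L|$. Compare $L$ with a maximum matching of $G[V_i]$ and switch $d$ augmenting paths. The resulting maximum matching of $G[V_i]$ covers at most $2d$ vertices of $X$. Hence $r_i(X)\ge|X|-2d$, which is the stated inequality.

*Part 3.* Let $H$ be the concealed set. Choose a maximum matching $L$ of $G[V_i\setminus H]$ that avoids $X$, and switch $\nu_i-\nu_i'$ augmenting paths as before.

The interior vertices of each path are covered by $L$, so they lie outside $H$. If both ends were in $X$, the whole path would lie outside $H$, contradicting the maximality of $L$. Each path thus has at most one end in $X$. The resulting maximum matching of $G[V_i]$ covers at most $\nu_i-\nu_i'$ vertices of $X$. ∎

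### A.2 Proof of Lemma 2

*Part 1.* Let $P$ be an admissible matching of $m_{ij}$ edges between $V_i$ and $V_j$. By matroid augmentation, there is $Y_i\subseteq P_i\setminus A_i$ such that $A_i\cup Y_i$ is spare and $|Y_i|\ge m_{ij}-|A_i|$. Choose $Y_j$ in the same way.

At least $m_{ij}-|A_i|-|A_j|$ edges of $P$ have one end in $Y_i$ and the other in $Y_j$. Any $q$ of them can be added to $A$.

*Part 2.* Take a maximum matching of $G$. Let $F$ be its external edges and $a_i$ its number of internal edges at $i$. Since $a_i\le\nu(G[V_i\setminus F_i])$, part 2 of Lemma 1 gives
$$r_i(F_i)\ge|F_i|-2(\nu_i-a_i).$$
Deleting at most $2(\nu_i-a_i)$ edges of $F$ for each $i$ therefore leaves an admissible matching. Hence
$$m\ge|F|+2\sum_i a_i-2\sum_i\nu_i\ge\nu(G)-2\sum_i\nu_i. \qquad ∎$$

### A.3 Proof of Lemma 3

*Part 1.* Clearly $|A|\le\min\{B,t_\ell\}$. Suppose the inequality is strict. Let $L$ be a completion of $A$, and let $L^*$ be a completion of a star of size $t_\ell$.

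Each component of $L\triangle L^*$ contains equally many edges of $L$ and of $L^*$ inside each $V_i$. Otherwise, switching it in one of the two matchings would produce more than $\nu_i$ internal edges at $i$.

Since $|L^*|>|L|$, some component is an augmenting path for $L$. Switch it in $L$. The new matching still has $\nu_i$ internal edges at each $i$, so its external edges form a star at $\ell$ of size $|A|+1\le B$.

No vertex becomes uncovered, so no hospital has fewer external edges than before. The total over hospitals other than $\ell$ rises by one. This contradicts the lexicographic maximality of $A$.

*Part 2.* Let $J$ be the set of hospitals other than $\ell$ with index below $j$. Subsets of stars are stars, so the lexicographically largest vector $(|A_h|)_{h\in J}$ can be computed using only hospital $\ell$ and the hospitals in $J$. It does not depend on $j$'s report. Thus $|A_h'|=|A_h|$ for every $h\in J$.

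Choose $Y\subseteq A_j'$ that is spare in $G$ and has size $r_j(A_j')$. Keep the edges of $A'$ that meet $Y$ or a hospital in $J$. They form a star at $\ell$ in $G$ with at most $B$ edges. This star has the same counts as $A$ on $J$ and has $|Y|$ edges at $j$. Lexicographic maximality gives $|Y|\le|A_j|$.

*Part 3.* Choose $Y\subseteq F_\ell'$ that is spare in $G$ and has size $r_\ell(F_\ell')$. The other hospitals have the same spare sets in $G$ and $G'$. The edges of $F'$ that meet $Y$ therefore form a star at $\ell$ in $G$, and $|Y|\le t_\ell$. ∎

## Appendix B: Proofs for the Two Mechanisms

Both strategy-proofness arguments use the following property of a matroid rank function:
$$r_i(X\cup Y)\le r_i(X)+|Y|. \tag{2}$$

### B.1 Proof of Lemma 4

Concealment by a follower leaves the leader, and hence the ranking of matchings, unchanged. It suffices to remove one vertex $v$ of a follower at a time. Let $M$ and $M'$ be the highest-ranked matchings in $G$ and $G-v$. If they coincide, both sides of the inequality are equal, so assume they differ.

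**Claim.** *$M\triangle M'$ is a single path with $v$ as an end.*

*Proof.* The ranking is a lexicographic comparison of sums of vectors attached to edges. Each edge's vector records its type and its place in the fixed order. Distinct matchings have distinct sums.

Suppose some component does not contain $v$. Switching it in $M$ gives a matching of $G$, and switching it in $M'$ gives a matching of $G-v$. The two switches change the sums by opposite nonzero vectors. One of them therefore improves a highest-ranked matching, a contradiction.

Thus there is exactly one component, and it contains $v$. Since $M'$ does not cover $v$, this component is a path ending at $v$. ∎

Counting covered vertices gives
$$u_j(M)+u_k(M)-u_\ell(M)=2(\nu_j+\nu_k-\nu_\ell)+2w, \tag{3}$$
because each edge between the leader and a follower contributes zero to the left side. The same identity holds for $M'$.

By the Claim, only two vertices change status between $M$ and $M'$. Vertex $v$ ceases to be covered, which lowers the left side of (3) by one. The other end of the path raises it by at most one. The left side therefore does not increase. Since $\nu_\ell$ is unchanged, neither does $w+\nu_j+\nu_k$. ∎

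### B.2 Proof of Theorem 1

*Strategy-proofness.* We verify (1). The leader receives $t_\ell$ external edges by part 1 of Lemma 3, so part 3 of that lemma applies.

If a follower $i$ conceals, the leader and $\nu_\ell$ are unchanged, and Lemma 4 gives $q'\le q$. By (2) and part 2 of Lemma 3,
$$r_i(F_i')\le r_i(A_i')+q'\le|A_i|+q=|F_i|.$$

*Approximation.* Write $t=t_\ell=|A_j|+|A_k|$. If $m_{jk}\ge t$, part 1 of Lemma 2 adds $m_{jk}-t$ edges between the followers to $A$. The completion of this matching ties with $M$ on the first three ranking criteria, so $w\ge m_{jk}-t$. This inequality is trivial if $m_{jk}<t$.

An admissible matching has at most $t$ edges at the leader and at most $m_{jk}$ other edges. Hence
$$m\le t+m_{jk}\le2t+w\le 2t+q+2\nu_\ell .$$
Since $|f_{\mathrm W}(G)|=\sum_i\nu_i+t+q$, part 2 of Lemma 2 gives
$$\nu(G)\le2\sum_i\nu_i+2t+q+2\nu_\ell\le2|f_{\mathrm W}(G)|+2\nu^*.$$
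Finally, $\nu^*\le|f_{\mathrm W}(G)|$.

*Running time.* The ranking can be encoded by integer edge weights with polynomially many digits. A maximum-weight matching can be found in polynomial time (Edmonds, 1965). ∎

### B.3 Proof of Lemma 5

*Feasibility of Step 3.* Consider a link $\{i,j\}$ with $q_{ij}\ge1$. Then $s_{ij}\ge4(q_{ij}+\nu^*)-3$, and so
$$m_{ij}\ge s_{ij}-2\nu^*\ge4q_{ij}-3+2\nu^*\ge q_{ij}+2\nu^*.$$
Links are disjoint, so edges added for other links meet neither $V_i$ nor $V_j$. The star has at most $\nu^*$ edges, so $|A_i|+|A_j|\le2\nu^*$. Part 1 of Lemma 2 now supplies the $q_{ij}$ edges.

*Scores.* Suppose $i$ conceals. Scores that do not involve $i$ are unchanged.

Take an admissible matching of $m_{ij}'$ edges between $i$ and $j$ in $G'$. By part 3 of Lemma 1, deleting at most $\nu_i-\nu_i'$ of its edges makes it admissible in $G$. Thus $m_{ij}\ge m_{ij}'-(\nu_i-\nu_i')$, that is, $s_{ij}'\le s_{ij}$.

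*Links.* If $i$ is unlinked in $G'$, then $\sigma_i'=0\le\sigma_i$. Suppose instead that it is linked to $j$.

Run Step 2 on the hospitals other than $i$, and call this the *reference scan*. It is the same in $G$ and $G'$. In either problem, the actual scan creates the same links as the reference scan until $i$ is linked.

In $G'$, hospital $j$ is still unlinked when $\{i,j\}$ is reached. Hence the part of the reference scan that precedes $\{i,j\}$ in $G'$ does not link $j$. Since $s_{ij}\ge s_{ij}'$, the part that precedes $\{i,j\}$ in $G$ is an initial segment of that part, and does not link $j$ either.

In $G$, hospital $i$ is therefore linked either before $\{i,j\}$ is reached or at that moment. In both cases, $\sigma_i\ge s_{ij}\ge s_{ij}'=\sigma_i'$. ∎

### B.4 Proof of Theorem 2

*Strategy-proofness.* For every hospital $i$,
$$|F_i|=|A_i|+\bigl(\lceil\sigma_i/4\rceil-\nu^*\bigr)^+. \tag{4}$$
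We verify (1) in three cases.

**Case 1: A follower $i$ conceals.** The leader and $\nu^*$ are unchanged. By (2), part 2 of Lemma 3, and Lemma 5,
$$r_i(F_i')\le r_i(A_i')+\bigl(\lceil\sigma_i'/4\rceil-\nu^*\bigr)^+\le|F_i|.$$

**Case 2: The leader conceals and $t_\ell\le\nu^*$.** Part 1 of Lemma 3 gives $|F_\ell|\ge t_\ell$, and part 3 gives $r_\ell(F_\ell')\le t_\ell$.

**Case 3: The leader conceals and $t_\ell>\nu^*$.** Here $|A_\ell|=\nu^*$, so (4) becomes
$$|F_\ell|=\max\{\nu^*,\lceil\sigma_\ell/4\rceil\}.$$
Let $\bar\nu=\max_h\nu_h'$, so that $\bar\nu\le\nu^*$. The star selected in $G'$ has at most $\bar\nu$ edges, whether or not $\ell$ is still the leader. Applying (4) in $G'$ and then Lemma 5 gives
$$r_\ell(F_\ell')\le|F_\ell'|\le\max\{\bar\nu,\lceil\sigma_\ell'/4\rceil\}\le|F_\ell|.$$

*Approximation.* An admissible matching has at most $m_{ij}$ edges between $i$ and $j$. Since $n\ge3$, part 2 of Lemma 2 gives
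$$\nu(G)\le\sum_{i<j}m_{ij}+(n-1)\sum_i\nu_i=\sum_{i<j}s_{ij}.$$

Let $Q$ be the sum of $q_{ij}$ over all links. Every pair of hospitals is either a link or shares a hospital with a link of at least the same score. The score of a link $\{i,j\}$ is at most $4(q_{ij}+\nu^*)\le4(Q+\nu^*)$. Hence every score is at most $4(Q+\nu^*)$.

The outcome contains the $Q$ edges of Step 3 and the leader's $\nu^*$ internal edges. Therefore
$$\nu(G)\le\binom n2\cdot4(Q+\nu^*)\le2n(n-1)\,|f_{\mathrm L}(G)|.$$

*Running time.* Each $m_{ij}$, and a priority star with budget $\infty$, is obtained from a maximum-weight matching whose weights rank internal edges first. Keeping the first $\nu^*$ edges of that star in hospital order, or all of them if there are fewer, gives a priority star with budget $\nu^*$. The sets in part 1 of Lemma 2 can be built greedily, and testing whether a set is spare takes one maximum-matching computation. ∎

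## References

Ashlagi, I., F. Fischer, I. A. Kash, and A. D. Procaccia (2015). "Mix and Match: A Strategyproof Mechanism for Multi-Hospital Kidney Exchange." *Games and Economic Behavior* 91, 284–296. Preliminary version in *ACM EC 2010*.

Ashlagi, I., and A. E. Roth (2014). "Free Riding and Participation in Large Scale, Multi-Hospital Kidney Exchange." *Theoretical Economics* 9, 817–863.

Berge, C. (1957). "Two Theorems in Graph Theory." *Proceedings of the National Academy of Sciences* 43, 842–844.

Caragiannis, I., A. Filos-Ratsikas, and A. D. Procaccia (2015). "An Improved 2-Agent Kidney Exchange Mechanism." *Theoretical Computer Science* 589, 53–60.

Edmonds, J. (1965). "Maximum Matching and a Polyhedron with 0,1-Vertices." *Journal of Research of the National Bureau of Standards* 69B, 125–130.

Edmonds, J., and D. R. Fulkerson (1965). "Transversals and Matroid Partition." *Journal of Research of the National Bureau of Standards* 69B, 147–153.

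Esfandiari, H., and G. Kortsarz (2018). "A Bounded-Risk Mechanism for the Kidney Exchange Game." *Discrete Applied Mathematics* 243, 46–53.

Oxley, J. (2011). *Matroid Theory*, 2nd ed. Oxford University Press.

Roth, A. E., T. Sönmez, and M. U. Ünver (2005). "Pairwise Kidney Exchange." *Journal of Economic Theory* 125, 151–188.

Sönmez, T., and M. U. Ünver (2026). "Reserve Systems in Dynamic Settings: Account Design and Inherited Rights." arXiv preprint, November 2026.

Toulis, P., and D. C. Parkes (2015). "Design and Analysis of Multi-Hospital Kidney Exchange Mechanisms Using Random Graphs." *Games and Economic Behavior* 91, 360–382.
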